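\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Multiplicative Noise Changes the Kibble-Zurek Exponent of a
Relativistic Field in 1+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a quenched scalar field in 1+1 dimensions have suggested
that multiplicative thermal noise leaves the Kibble-Zurek exponents $1/3$
and $1/4$ unchanged. We show that for slow quenches at weak coupling it
gives a different exponent, $1/5$. For the full nonlinear Langevin equation,
with inertia and with or without additive noise, we prove that a finite
fraction of the system ends in domains of size of order $\tau_Q^{1/5}$, that
much longer domains are rare, and that the kink density is at least of order
$\tau_Q^{-1/5}$. The bounds hold after the quench has ended, are uniform in
lattice spacing and volume, and contain no logarithms.
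\end{abstract}

\maketitle

\section{Introduction}

A system driven through a continuous transition at a finite rate cannot
order everywhere at once, and is left with domains separated by defects.
Kibble \cite{kibble} and Zurek \cite{zurek} estimated the size of these
domains by comparing the rate of the drive with the rate at which the system
can respond.

Let the transition occur at $t=0$ and let $\tau_Q$ be the quench time.
Suppose that the equilibrium correlation length is
$\xi_{ad}\propto|t/\tau_Q|^{-\nu}$, and that the relaxation time is
proportional to $\xi_{ad}^{\,z}$. The field leaves equilibrium when the
relaxation time equals $|t|$. The correlation length at that moment, which
is taken to fix the domain size, scales as
\begin{equation}
\bar\xi\propto\tau_Q^{\sigma},\qquad \sigma=\frac{\nu}{1+z\nu}.
\end{equation}
With the mean-field value $\nu=1/2$, this gives $\sigma=1/3$ for a weakly
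damped relativistic field ($z=1$) and $\sigma=1/4$ for an overdamped one
($z=2$).

Antunes, Gandra and Rivers \cite{agr} asked whether these values survive
when the noise is multiplicative, as it is in field theory. Their
simulations in 1+1 dimensions indicated that they do. Here we treat their
equation analytically and find that, over a range of $\tau_Q$ that becomes
arbitrarily wide at weak coupling, the exponent is $\sigma=1/5$.

\section{Stochastic equations}

Nonlinear coupling to an environment produces field-dependent friction
together with multiplicative noise \cite{gleiser,habib}. The model of
Ref.~\cite{agr} is
\begin{equation}
\ddot\phi+(\alpha_1^2\phi^2+\alpha_2^2)\dot\phi-\nabla^2\phi
+m^2(t)\phi+2\lambda\phi^3=\alpha_1\phi\,\xi_1+\alpha_2\xi_2 ,
\label{model}
\end{equation}
where $\xi_1,\xi_2$ are independent Gaussian white noises of covariance
$2T\delta(x-x')\delta(t-t')$. The quench begins at $t=-\tau_Q$, with
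\begin{equation}
m^2(t)=-\mu^2\min(t/\tau_Q,1),
\end{equation}
and the final vacua are $\pm v$, where $v^2=\mu^2/2\lambda$.

For additive noise ($\alpha_1=0$) the exponents $1/3$ and $1/4$ were
measured by Laguna and Zurek \cite{lag}. Lythe \cite{lythe} and Moro and
Lythe \cite{moro} derived them, with amplitudes and logarithmic corrections,
from the linearised equation; see also \cite{suzuki}. For $\alpha_1\neq0$,
the data of Ref.~\cite{agr} were explained by the additive theory with an
effective dissipation
\begin{equation}
\eta_{\rm eff}=\alpha_2^2+\alpha_1^2\langle\phi^2\rangle .
\label{etaeff}
\end{equation}

A heuristic argument shows why this does not protect the exponent. On the
line $\langle\phi^2\rangle\simeq T\xi_{ad}/2$, so $\eta_{\rm eff}$ grows as
the transition is approached. Once its second term dominates, the relaxation
time $\eta_{\rm eff}\,\xi_{ad}^2$ is of order $\alpha_1^2T\xi_{ad}^3$. This
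means $z=3$, and suggests the length
\begin{equation}
\bar\xi\equiv\left(\frac{\tau_Q}{\mu^2\alpha_1^2T}\right)^{1/5}.
\label{xibar}
\end{equation}
The argument is not a controlled one. The friction fluctuates by as much as
its mean, is smallest at the kinks, and grows by a large factor after the
transition. Since $\phi^2\dot\phi$ is a leading term, the equation cannot be
linearised, even as $\lambda\to0$.

Later work on multiplicative noise includes the lattice renormalisation of
equations such as (\ref{model}) \cite{cassol} and a renormalisation-group
study near four dimensions \cite{silvano}. Closest to our conclusion,
McDonald and Bradley \cite{mcdonald} found numerically that a different
multiplicative coupling shifts the Kibble-Zurek exponents of a Bose gas. We
know of no earlier derivation of a changed exponent for (\ref{model}).

\section{Analytic Bounds}

\subsection{Setup}

We put (\ref{model}) on a periodic lattice of spacing $a\le1/\mu$ and length
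$L$, keeping time continuous. We assume $\alpha_1,\lambda,T>0$ and
$\alpha_2\ge0$. At $t=-\tau_Q$ the field is in thermal equilibrium. It is
observed after the quench, at a time drawn uniformly from
$[\tau_Q,2\tau_Q]$, independently of the field and the noise.

Let $\bar\phi$ be the observed field averaged over one kink width, that is,
over $\lceil1/a\mu\rceil$ consecutive sites. A {\it domain} is a maximal
interval on which $\bar\phi$ has one sign. To exclude small thermal
fluctuations, we count as a {\it kink} only a full passage of $\bar\phi$
between $-v_*$ and $v_*$, where
\begin{equation}
v_*^2=c_0\min(v^2,\ \mu^2\tau_Q/\alpha_1^2)
\label{vstar}
\end{equation}
and $c_0>0$ is a numerical constant fixed below. The second entry allows for
quenches that end before the field has reached its vacuum.

\medskip\noindent{\bf Theorem.} {\it For each $p\in(0,1)$ there is a constant
$c=c(p)>0$ with the following property. Suppose that
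\begin{equation}
\frac1c\max\left\{\frac1\mu,\ \frac{\mu^3}{\alpha_1^4T^2},\
\frac{\alpha_2^2}{\alpha_1^2T}\right\}\le\bar\xi\le
c\,\min\left\{L,\ (\lambda T\mu)^{-1/4}\right\}.
\label{window}
\end{equation}
Then any given interval of length $\bar\xi/c$ contains, with probability at
least $1-p$, three intervals of length at least $c\bar\xi$ on which, from
left to right, $\bar\phi\le-v_*$, $\bar\phi\ge v_*$ and $\bar\phi\le-v_*$.}
\medskip

The left side of (\ref{window}) says that the quench is slow. At fixed $\mu$,
$\alpha_2$ and $\alpha_1^2T$, the right side diverges as $\lambda T\to0$ and
$L\to\infty$. The window then includes quenches with
$\tau_Q\gg\alpha_1^2/\lambda$, for which $v_*$ is of order $v$.

The proof has three steps. We show that the field stays close to equilibrium
until $\xi_{ad}$ is a fixed fraction of $\bar\xi$. We then show that a
plateau of that size survives the whole quench if it is helped, for a
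limited time, by a fluctuation of $\xi_1$. Finally we show that such events
occur with high probability in any sufficiently long interval.

For a length $\ell$, measure $x$ in units of $\ell$, $\phi$ in units of
$\sqrt{T\ell}$ and $t$ in units of $\alpha_1^2T\ell^3$. Then (\ref{model})
becomes
\begin{equation}
\varepsilon\ddot\phi+\eta\dot\phi=\Delta\phi+r\phi-g\phi^3
+\phi\,\xi_1+\sqrt h\,\xi_2,\qquad \eta=h+\phi^2,
\label{scaled}
\end{equation}
at unit temperature. Here $\Delta$ is the lattice Laplacian, $r=-m^2$ rises
at a rate $\kappa$ during the quench, and
\begin{equation}
\kappa=\left(\frac{\ell}{\bar\xi}\right)^5,\qquad
\varepsilon=\frac1{\alpha_1^4T^2\ell^4},\qquad
h=\frac{\alpha_2^2}{\alpha_1^2T\ell},\qquad g=2\lambda T\ell^3 .
\end{equation}
We keep the symbols $\mu,a,L,\tau_Q$ for the rescaled quantities. For
$\ell=\bar\xi$ and $c\le1/2$, condition (\ref{window}) gives
\begin{equation}
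\mu^{-1},\quad \varepsilon\mu^3,\quad h,\quad g\mu,\quad L^{-1}\ \le\ c .
\label{small}
\end{equation}

We write $\int=a\sum_x$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and $\nabla$ for the forward difference. Expectation is $E$,
and $\langle F\rangle=L^{-1}E\int F$. The letter $C$ denotes numerical
constants, with any further dependence shown by a subscript.

The operator $G_k=(k^2-\Delta)^{-1}$ has a positive kernel, and has norm
$k^{-2}$ with respect to both $\|\cdot\|$ and the maximum norm. For
$kL\ge1$ its Fourier representation gives
\begin{equation}
G_k^0\equiv G_k(x,x)\le C/k,\qquad G_k^2(x,x)\le C/k^3 .
\label{green}
\end{equation}

\subsection{The Approach to the Transition}

Take $\ell=\bar\xi$, so that $m^2=-t$ for $t<0$. Let $\rho$ be the
distribution of $\phi$ and $q=\sqrt\varepsilon\,\dot\phi$, which is
translation invariant. We compare it with the free thermal distribution
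\[
\pi_m\propto\exp\Big\{-\tfrac12\int[q^2+(\nabla\phi)^2+m^2\phi^2]\Big\}
\]
through the relative entropy $S=E\ln(\rho/\pi_m)\ge0$, and put
\begin{equation}
{\cal H}=S/L+g\langle\phi^4\rangle/4 .
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it There is a numerical constant $m_*$ such
that, under (\ref{small}), ${\cal H}\le Cm^{-1/4}$ for $m_*\le m\le\mu$.}
\medskip

We use the relative entropy method \cite{yau}, with a cross term between
field and momentum of the kind familiar from hypocoercivity \cite{villani}.

{\it Proof.} We begin with two static estimates. Talagrand's inequality
\cite{talagrand} states that a distribution with entropy $S$ relative to a
standard Gaussian in $\mathbb R^n$ can be coupled to that Gaussian with mean
square distance at most $2S$. After a linear change of variables and an
average over translations, it gives a translation-invariant decomposition
\begin{equation}
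(\phi,q)=(\phi_0,q_0)+(\phi_1,q_1),\qquad
\langle q_1^2+(\nabla\phi_1)^2+m^2\phi_1^2\rangle\le2S/L,
\label{coupling}
\end{equation}
in which $(\phi_0,q_0)$ has distribution $\pi_m$. With $G=G_m$ and
${\cal E}=m+{\cal H}$, it follows from (\ref{green}) that
\begin{equation}
\langle\phi^2\rangle\le C{\cal E}/m^2,\qquad
\langle(Gq)^2\rangle\le C{\cal E}/m^4 .
\label{moments}
\end{equation}

The second estimate says that the friction is rarely small. For any
$\beta\ge1$ and $\delta>0$,
\begin{equation}
P(|\phi|\le2\delta)\le\frac{8{\cal H}}{\beta m}+Ce^\beta\delta\sqrt m .
\label{smallball}
\end{equation}
To see this, let $l=a\lceil1/am\rceil\in[1/m,2/m]$, and mark $n\ge Lm/8$
sites spaced at least $2l$ apart. Condition $\pi_m$ on the field at all
sites at distance $l$ or more from every marked site. The marked values are
then independent Gaussians. Each has variance at least $1/6m$, as is seen by
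using a tent function in the variational formula for the Dirichlet Green
function. The number $n'$ of them lying in $[-2\delta,2\delta]$ therefore
satisfies $\ln E_{\pi_m}e^{\beta n'}\le Cne^\beta\delta\sqrt m$. The Gibbs
inequality $\beta En'\le S+\ln E_{\pi_m}e^{\beta n'}$ gives
(\ref{smallball}).

We turn to the dynamics. It is enough to take $h>0$, when $\rho$ is smooth.
Indeed, on a fixed lattice the solution is continuous as $h\to0$, and
${\cal H}$ is lower semicontinuous. The Fokker-Planck equation gives the
usual entropy balance
\begin{equation}
\dot{\cal H}=-I+\tfrac12\big(G^0-\langle\phi^2\rangle\big),\qquad
I=\langle\eta j^2\rangle,\qquad
j_x=\frac{q_x+a^{-1}\partial_{q_x}\ln\rho}{\sqrt\varepsilon}.
\label{balance}
\end{equation}
We must bound the lag $G^0-\langle\phi^2\rangle$ in terms of the entropy
production $I$.

Fix a smooth even function $\vartheta(s)$ that rises monotonically from $0$
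for $|s|\le1$ to $1$ for $|s|\ge2$, and set
\[
\theta(\phi)=\int_0^\phi[\vartheta(s/\delta)-\vartheta(s/R)]\,ds,\qquad
\delta=m^{-7/4},\quad R=m^{1/2}.
\]
Then $|\theta|\le\min(|\phi|,2R)$, $0\le\theta'\le\min(1,|\phi|/\delta)$, and
$\theta'=1$ for $2\delta\le|\phi|\le R$. The explicit time dependence obeys
$|\partial_t\theta|\le C|\phi|/m^2$ and $\partial_tG=G^2$.

Now differentiate $Y=\sqrt\varepsilon\langle q\,G\theta\rangle$ using
(\ref{scaled}), and integrate by parts with
$E[Fq_x]=\sqrt\varepsilon E[Fj_x]+a^{-1}E[\partial_{q_x}F]$. The result is
\begin{equation}
G^0\langle\theta'\rangle-\langle\phi\theta\rangle
=\dot Y+g\langle\phi^3G\theta\rangle+\langle\eta j\,G\theta\rangle
-\sqrt\varepsilon\langle\theta'j\,Gq\rangle
-\sqrt\varepsilon\langle(Gq)(G\theta+\partial_t\theta)\rangle .
\label{virial}
\end{equation}
Since $\phi\theta\le\phi^2$, the lag is at most the right side of
(\ref{virial}) plus $G^0\langle1-\theta'\rangle$. We estimate these terms
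with the Cauchy-Schwarz inequality, (\ref{moments}) and (\ref{smallball}),
using $|G\theta|\le2R/m^2$, $gR^2\le1$ and $\varepsilon\le m^{-3}$:
\begin{align*}
G^0\langle1-\theta'\rangle
&\le\frac Cm\Big[P(|\phi|\le2\delta)+\frac{\langle\phi^2\rangle}{R^2}\Big]
\le\frac{C{\cal H}}{\beta m^2}+\frac{C_\beta}{m^{9/4}}
+\frac{C{\cal E}}{m^4},\\
g|\langle\phi^3G\theta\rangle|
&\le\frac{2R}{m^2}(4{\cal H})^{1/2}(g\langle\phi^2\rangle)^{1/2}
\le\frac{{\cal H}}{\beta m^2}+\frac{C_\beta{\cal E}}{m^4},\\
|\langle\eta j\,G\theta\rangle|
&\le I+\frac{R^2}{m^4}\langle\eta\rangle\le I+\frac{C{\cal E}}{m^4},\\
\sqrt\varepsilon|\langle\theta'j\,Gq\rangle|
&\le I+\frac{\varepsilon}{4\delta^2}\langle(Gq)^2\rangle
\le I+\frac{C{\cal E}}{m^{7/2}},\\
\sqrt\varepsilon|\langle(Gq)(G\theta+\partial_t\theta)\rangle|
&\le\frac{C{\cal E}}{m^5}.
\end{align*}
On substitution in (\ref{balance}) the terms in $I$ cancel. Hence
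${\cal H}'={\cal H}-Y/2$ satisfies
\[
\dot{\cal H}'\le\Big(\frac C\beta+\frac{C_\beta}{m^{3/2}}\Big)
\frac{{\cal H}}{m^2}+\frac{C_\beta}{m^{9/4}}.
\]
Fix $\beta$, and then $m_*$, so that the bracket is below $1/32$. Since
$|Y|\le C{\cal E}/m^3$, we also have ${\cal H}\le2{\cal H}'+C/m^2$ for $m_*$
large enough. Recalling that $m^2=|t|$, we obtain
\begin{equation}
\frac{d}{dt}\big(|t|^{1/16}{\cal H}'\big)\le C|t|^{-17/16}.
\label{gronwall}
\end{equation}
In the initial thermal state $Y=0$, and Jensen's inequality gives
\[
{\cal H}=-L^{-1}\ln E_{\pi_\mu}e^{-g\int\phi^4/4}
\le\tfrac34g(G_\mu^0)^2\le C\mu^{-3}.
\]
Integration of (\ref{gronwall}) from $t=-\mu^2$ gives
${\cal H}'\le C|t|^{-1/8}$, which proves the lemma. $\square$

\subsection{The Survival of a Domain}

From now on we take $\ell=\bar\xi/m_1$, where $m_1\ge m_*$ is a constant to
be chosen, so that $\kappa=m_1^{-5}$. We move the origin of time to the
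instant at which $m=1$ in these units. Then $r=\min(\kappa t-1,\mu^2)$ and
$\tau_Q=\mu^2/\kappa$. The observation period is $[t_f-\tau_Q,t_f]$, with
$t_f=(2\mu^2+1)/\kappa$. Lemma 1 becomes
\begin{equation}
S/L\le Cm_1^{-5/4}=C\kappa^{1/4}\qquad\hbox{at }t=0 .
\label{entropy}
\end{equation}

Let $B$ be a large number, the initial height of the plateau, and suppose
that $\kappa B^2\le1/24$. Put $h'=h-3g\varepsilon$. By (\ref{small}), once
$B$ and $\kappa$ are fixed, $\varepsilon$, $h$, $g\mu$, $1/\mu$ and $1/L$
can be made as small as we wish by reducing $c$. In particular we assume
that $\varepsilon,h,|h'|,3gB^2\le1$ and $g\mu\le\kappa$. Define
\begin{equation}
s=1+t/B^2,\qquad k^2(t)=\max\{s^{1/2},\ r+3gh'\},\qquad
u(t)=k^2-r-3gh' .
\end{equation}
Then $0\le u\le3k^2$. For large $\mu$ the two branches of $k^2$ cross just
once in $[0,t_f]$, at a time $t_*\le C_{B,\kappa}$, and $u=0$ afterwards.

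The {\it assisted} dynamics is (\ref{scaled}) with $r$ replaced by $r+u(t)$
in a region containing $\{d(x)\le W\}$. Here $d(x)=(L/\pi)|\sin(\pi x/L)|$ is
a smoothed distance from the origin. As noted in \cite{agr}, $\xi_1$ acts as
a random contribution to the mass term, so the assistance is simply a
deterministic shift of $\xi_1$.

We compare the field with a homogeneous amplitude $A(t)$, defined by
\begin{equation}
A\dot A=k^2-gA^2,\qquad A(0)=B .
\end{equation}
Both $k$ and $A$ are nondecreasing. The rate
$\Omega=k^2/A^2=\dot A/A+g$ satisfies
\begin{gather}
\frac{\dot k}{k}\le\frac34\Omega,\qquad
\frac1{2(B^2+t)}\le\Omega\le\frac{C}{B^2+t}+Cg,\label{rates}\\
\int_0^{t_f}\frac{\Omega}{k}\,dt\le C,\qquad
\int_0^{t_f}\frac{\Omega}{A^2}\,dt\le\frac{C}{B^2}.\label{integrals}
\end{gather}
The first inequality is equivalent to $A^2\,dk^2/dt\le\frac32k^4$. Before
$t_*$ it follows from $A^2\le\frac43B^2s^{3/2}$. At $t_*$ we have
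$k^2\le\kappa B^2k^4\le k^2+3$, so that $k^2\ge24$ and
$\kappa A^2\le\frac43k^2(k^2+3)\le\frac32k^4$. This persists to the end of
the ramp, because $d(\kappa A^2)/dt\le dk^4/dt$. After that $\dot k=0$.

The bounds on $\Omega$ follow from
\[
A^2=B^2e^{-2gt}+2\int_0^te^{-2g(t-t')}k^2(t')\,dt'
\]
and $k^2(t/2)\ge k^2(t)/4$. For (\ref{integrals}), use $k\ge s^{1/4}$ and
$k^2\ge\kappa t/9$, which give $\int\Omega\,dt/k\le C(1+g\mu/\kappa)$.
Finally, $\Omega/A^2=\Omega^2/k^2\le CB^{-2}\Omega/k$.

The first integral in (\ref{integrals}) has a direct meaning. The edge of a
plateau retreats by about one kink width $1/k$ in each relaxation time
$1/\Omega$, and the total retreat is finite. We build this into a weight
\begin{equation}
\chi=e^{-F(y)},\qquad y=\omega k\,[d(x)-l(t)],\qquad
l(t)=1+\frac9\omega\int_t^{t_f}\frac{\Omega}{k}\,dt' .
\end{equation}
Here $F$ is a fixed smooth convex function, with $F=0$ for $y\le0$ and $F'=1$
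for $y\ge1$, and $\omega$ is a small numerical constant. Then
$l\le C/\omega$ and $\|\chi\|^2\le C_\omega$. The quantity
$b=-\dot\chi/\chi=F'(y)(9\Omega+y\dot k/k)$ is nonnegative, and
$b\ge9\Omega$ for $y\ge1$. Since $ak\le2$,
\begin{equation}
|\nabla\chi|\le C\omega k\chi,\qquad |\Delta\chi|\le C\omega k^2\chi,\qquad
|\Delta b|\le C\omega k^2\Omega .
\label{weight}
\end{equation}

To measure the departure of $\phi$ from $A$, put
\[
\psi=\phi-A,\qquad w=\tfrac13(\phi^3-A^3),\qquad
Q=\varepsilon\dot\phi+h'\phi+w,\qquad z=G_k(\chi Q),
\]
and
\begin{equation}
V_1=\tfrac12(\chi Q,z)=\tfrac12\big(k^2\|z\|^2+\|\nabla z\|^2\big),\qquad
V=V_1+\tfrac12\varepsilon\|\chi\psi\|^2,\qquad U=\frac{k^3V}{A^6}.
\end{equation}
Adding the antiderivative of the friction to the momentum is Li\'enard's
transformation. Cerrai and Xi \cite{cerrai} used this antiderivative, with
negative Sobolev norms, for the small-mass limit of wave equations whose
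friction is bounded away from zero.

\medskip\noindent{\bf Lemma 2.} {\it Let $B$ exceed a numerical constant, let
$W$ be sufficiently large in terms of $B$ and $\kappa$, and let $c$ be
sufficiently small in terms of $B$, $\kappa$ and $W$. For any state at $t=0$,
the assisted dynamics gives $\bar\phi\ge v_*$ throughout $|x|\le1/2$, except
with probability at most $C[U(0)+B^{-2}]$.}
\medskip

{\it Proof.} Let $\Lambda=0$ in the assisted region and $\Lambda=-u$ outside
it. For large $W$, $\Lambda$ vanishes wherever $y\le1$. The equation of
motion is exactly equivalent to
\begin{align}
\dot Q&=(\Delta+k^2)\psi+\Lambda\phi-3gQ+\phi\,\xi_1+\sqrt h\,\xi_2,
\nonumber\\
\varepsilon\dot\psi&=Q-w-h'\phi-\varepsilon\dot A .
\end{align}
Apply It\^o's formula to $V$, using $(\Delta+k^2)z=2k^2z-\chi Q$. The terms
$(\chi Q,\chi\psi)$ from the two parts of $V$ cancel. We drop the nonpositive
terms $-k\dot k\|z\|^2$ and $-\varepsilon\int b\chi^2\psi^2$, and define
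$\zeta$ by $\chi\zeta=(2k^2+\Lambda)z$. The drift ${\cal D}V$ of $V$ then
obeys
\begin{align}
{\cal D}V\le{}&\int\chi^2(\zeta\psi-\psi w)+A(z,\chi\Lambda)-(z,b\chi Q)
-6gV_1\nonumber\\
&+([\Delta,\chi]z,\psi)+G_k^0\int\chi^2\eta
-\int\chi^2\psi\,(h'\phi+\varepsilon\dot A).
\label{drift}
\end{align}

The essential point is that
\[
\psi w=\psi^2(A^2+A\psi+\psi^2/3)\ge A^2\psi^2/4
\]
for every $\psi$, even where the friction vanishes. Consequently
\begin{equation}
\zeta\psi-\psi w\le-\frac{A^2\psi^2}{8}+\frac{\zeta^2}{A^2}\times
\begin{cases}2&\hbox{for all }\zeta,\\ 3/8&\hbox{if }|\zeta|\le A^3/40.
\end{cases}
\label{pointwise}
\end{equation}
In the second case, either $|\psi|\le A/5$, when
$\psi w\ge(\frac18+\frac23)A^2\psi^2$, or $|\psi|>A/5$, when
$\zeta\psi\le A^2\psi^2/8$.

By Cauchy-Schwarz, $z(x)^2\le2G_k^0V_1$. Where $y\le1$ we have $\chi\ge1/e$,
and hence $|\zeta|\le CA^3\sqrt U$. The second case of (\ref{pointwise})
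therefore applies in that region for as long as $U$ is below a numerical
constant $U_*$. We work up to the first time $t_s\le t_f$ at which $U\ge U_*$,
and set $t_s=t_f$ if there is none.

The term in $\zeta^2$ contributes at most $\frac32\Omega k^2z^2$ to the
integrand of (\ref{drift}) for $y\le1$, and at most $8\Omega k^2z^2$ for
$y>1$. Where $\Lambda\ne0$ we have
$A|z\chi\Lambda|\le\Omega k^2z^2+\frac94A^4\chi^2$. The lattice inequality
$z\Delta z\le\frac12\Delta(z^2)$ gives
\[
-(z,b\chi Q)=-\int bz(k^2-\Delta)z
\le-k^2\int bz^2+\tfrac12\int(\Delta b)z^2 .
\]
The first term on the right cancels the total of $9\Omega k^2z^2$ arising for
$y>1$. By (\ref{weight}), the first line of (\ref{drift}) is thus at most
\[
-\tfrac18A^2\|\chi\psi\|^2+[(3+C\omega)\Omega-6g]V_1
+\tfrac94A^4\int_{\Lambda\ne0}\chi^2 .
\]

For large $B$ we have $\Omega\le1$, so that $\dot A\le A$ and $A^2\ge k$. The
terms in the second line of (\ref{drift}) are then bounded by
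\begin{align*}
|([\Delta,\chi]z,\psi)|&\le C\omega k\sqrt{V_1}\,\|\chi\psi\|
\le C\omega\big(A^2\|\chi\psi\|^2+\Omega V_1\big),\\
G_k^0\int\chi^2\eta&\le C\|\chi\psi\|^2+C_\omega A^2/k,\\
\Big|\int\chi^2\psi\,(h'\phi+\varepsilon\dot A)\Big|
&\le(1+\omega A^2)\|\chi\psi\|^2+C_\omega A^2/k .
\end{align*}

It remains to include the normalisation of $U$. By (\ref{rates}),
\[
\frac{d}{dt}\ln\frac{k^3}{A^6}\le6g-\frac{15}{4}\Omega .
\]
The net coefficient of $V_1$ is at most $(3+C\omega-15/4)\Omega$, which is
negative for small $\omega$. The other part of $V$ adds at most
$3g\varepsilon\|\chi\psi\|^2$. Fix $\omega$ small enough, and take $B$ large
enough, that all the positive terms in $\|\chi\psi\|^2$ sum to less than
$A^2\|\chi\psi\|^2/16$. We arrive at
\begin{equation}
{\cal D}U\le-\frac{\Omega k\|\chi\psi\|^2}{16A^2}+\frac{C\Omega}{A^2}
+C\Omega k\int_{\Lambda\ne0}\chi^2 .
\label{dU}
\end{equation}
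The last term vanishes after $t_*$, and is exponentially small in $W$ before
then. Choose $W$ so that its time integral is below $B^{-2}$. Since $U\ge0$,
optional stopping and (\ref{integrals}) give
\begin{equation}
E\,U(t_s)+\frac1{16}E\int_0^{t_s}\frac{\Omega k\|\chi\psi\|^2}{A^2}\,dt
\le U(0)+\frac{C}{B^2}.
\label{stopped}
\end{equation}

During the observation period $\Omega\ge1/8\tau_Q$. Apply Markov's inequality
to both terms in (\ref{stopped}). Except with probability $C[U(0)+B^{-2}]$,
the level $U_*$ is never reached and $k\|\chi\psi\|^2\le A^2/8$ at the
observation time. Since $\chi=1$ on $|x|\le1$, we then have
$|\bar\phi-A|^2\le\mu\|\chi\psi\|^2\le A^2/4$ on $|x|\le1/2$. By
(\ref{rates}), $A^2\ge C^{-1}\mu^2\min(\tau_Q,1/g)$ at that time. In physical
units this says that $A/2\ge v_*$, for a suitable $c_0$ in (\ref{vstar}).
$\square$

\subsection{Results for Domain Sizes and Kink Densities}

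We now prove the theorem. Each pattern that we need will be made likely by a
local shift of the Gaussian variables \cite{cameron}. An average over many
such shifts is almost indistinguishable from the unshifted ensemble. This
last device is borrowed from the theory of signal detection \cite{ingster}.

For a large length $l_1$, let $f$ be a piecewise linear function with
$|f|\le1$ and $|f'|\le1$, supported in $|x|\le5l_1$. We take $f=1$ within
$l_1$ of the origin and $f=-1$ within $l_1$ of $\pm3l_1$. Choose sites
$x_1,\dots,x_N$ at spacing $4W+12l_1$, and put $f_i(x)=f(x-x_i)$. Positions
are rounded to the lattice.

Use the decomposition (\ref{coupling}) at $t=0$, where $m=1$, with the later
noise independent of it. Let $M_i(\phi_0)$ be the likelihood ratio for
shifting $\phi_0$ by $Bf_i$. Let $Z_i(\xi_1)$ be that for shifting $\xi_1$ by
$u(t)$ on $|x-x_i|\le2W+3l_1$. Both have mean one, and
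\begin{align*}
EM_i^2&=\exp\Big\{B^2\int[f^2+(\nabla f)^2]\Big\}\le e^{CB^2l_1},\\
EZ_i^2&=\exp\Big\{\tfrac12\int dt\int_{|x-x_i|\le2W+3l_1}u^2\Big\}
\le C_{l_1,B,\kappa,W}.
\end{align*}
The shifts have separated supports and the Gaussian actions are local, so the
variables $X_i=M_iZ_i$ are independent. In the weighted ensemble $P_i=X_iP$,
the pair $(\phi_0-Bf_i,q_0)$ has distribution $\pi_1$. The later evolution is
the assisted dynamics about each of the three centres $x_i$ and $x_i\pm3l_1$.

To control the non-Gaussian part of the field, let ${\cal G}_i$ be the event
\[
\int e^{-\omega d(x-x_i)/2}\,[\phi_1^2+(\nabla\phi_1)^2+q_1^2]\le1 .
\]
By (\ref{coupling}) and (\ref{entropy}), it fails with $P$-probability at most
$C\kappa^{1/4}$. It is independent of $Z_i$, so Cauchy-Schwarz gives
\begin{equation}
P_i({\cal G}_i\hbox{ fails})\le Ce^{CB^2l_1}\kappa^{1/8}.
\label{bad}
\end{equation}

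Consider the middle centre, and translate it to the origin. Write
$\phi=Bf+\varphi$ at $t=0$. Then
$|w|\le B^3|f^3-1|+C(B^2|\varphi|+|\varphi|^3)$, and the definition of $U$
gives
\[
U(0)\le C\int_{|x|>l_1}\chi^2+\frac{C}{B^2}
\Big[1+\int\chi^2\varphi^6+(\chi q,G_1\chi q)\Big].
\]
At this time $\chi^2\le Ce^{-2\omega d}$, so the first term is at most
$Ce^{-\omega l_1}$. The Gaussian parts of $\varphi$ and $q$ contribute a
bounded expectation to the bracket, by (\ref{green}). On ${\cal G}_i$, the
Sobolev inequality on unit intervals gives $\phi_1^2\le Ce^{\omega d/2}$, so
that $\int\chi^2\phi_1^6$ and $\|\chi q_1\|^2$ are also bounded.

The same estimates apply to $-\phi$ at the two outer centres, where the bound
on the bracket depends on $l_1$. Let ${\cal S}_i$ be the event that
$\bar\phi\ge v_*$ within $1/2$ of $x_i$ and $\bar\phi\le-v_*$ within $1/2$ of
$x_i\pm3l_1$. Three applications of Lemma 2, with (\ref{bad}), give
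\begin{equation}
1-P_i({\cal S}_i)\le Ce^{-\omega l_1}+\frac{C_{l_1}}{B^2}
+Ce^{CB^2l_1}\kappa^{1/8}.
\label{failure}
\end{equation}
Choose $l_1$, then $B$, and then $\kappa$, to make the right side less than
$p/2$. Then choose $W$ as in Lemma 2. For ${\cal S}=\bigcup_i{\cal S}_i$, the
independence of the $X_i$ gives
\begin{equation}
P({\cal S})\ge\frac1N\sum_iP_i({\cal S}_i)
-E\Big|1-\frac1N\sum_iX_i\Big|
\ge1-\frac p2-\Big(\frac{EX_1^2}{N}\Big)^{1/2}.
\end{equation}
This exceeds $1-p$ for large $N$. All the constants chosen so far depend only
on $p$. Finally, take $c$ small enough that the earlier assumptions hold, that
$c\le1/2m_1$, and that the $N$ regions fit in a length $m_1/c$. Since the unit
of length is $\bar\xi/m_1$, the theorem follows. $\square$

\medskip
The scaling laws follow from the theorem by translation invariance. Take
$p=1/2$ and put $c_1=c(1/2)$. With probability at least $1/2$, an interval of
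length $\bar\xi/c_1$ contains two kinks. Within the window (\ref{window}) the
mean kink density therefore obeys
\begin{equation}
n_{\rm kink}\ge c_1\left(\frac{\mu^2\alpha_1^2T}{\tau_Q}\right)^{1/5}.
\label{density}
\end{equation}
Between these kinks lies a complete domain of length between $c_1\bar\xi$ and
$\bar\xi/c_1$. On average, such domains cover at least a fraction
$\Gamma_0=c_1^2/2$ of the system.

Conversely, apply the theorem on both sides of a given point. The domain
containing that point is longer than $2\bar\xi/c(p)$ with probability at most
$2p$.

To combine the two statements, define $D_\Gamma$ as the largest length $D$
such that domains at least as long as $D$ cover, on average, at least a
fraction $\Gamma$ of the system. For every fixed $\Gamma\in(0,\Gamma_0]$, and
throughout (\ref{window}) with $c=\min\{c_1,c(\Gamma/4)\}$, we have
\begin{equation}
c_1\left(\frac{\tau_Q}{\mu^2\alpha_1^2T}\right)^{1/5}\le D_\Gamma\le
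\frac{2}{c(\Gamma/4)}\left(\frac{\tau_Q}{\mu^2\alpha_1^2T}\right)^{1/5}.
\label{twosided}
\end{equation}
The constants are independent of all the parameters of the model. This is the
precise sense in which $\sigma=1/5$.

\section{Conclusions}

In 1+1 dimensions multiplicative thermal noise changes the Kibble-Zurek
exponent. Equation (\ref{twosided}) fixes the domain size from above and
below. Equation (\ref{density}) excludes any law
$n_{\rm kink}\propto\tau_Q^{-1/4}$ whose amplitude stays bounded as the window
is widened. An additive component $\alpha_2$ only postpones the new behaviour.
In contrast to the additive case \cite{lythe,moro}, the domain size carries no
logarithm of the coupling.

The effective dissipation (\ref{etaeff}) of Ref.~\cite{agr} does give the
correct scale, once its dependence on the quench rate is included. There is no
conflict with the data of that paper. They were taken at $\mu=\lambda=1$ and
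$T=0.01$, where $(\lambda T\mu)^{-1/4}\simeq3$, which leaves no room for the
window (\ref{window}). To see the exponent $1/5$ in a simulation, one should
lower $T$ at fixed $\alpha_1^2T$ and lengthen the quench.

Our constants are far from sharp, and we have not determined the amplitude of
the power law. Nor have we proved an upper bound on the total number of kinks
to match (\ref{density}). That would require control of any additional domains
much shorter than $\bar\xi$. Finally, the effect relies on the infrared growth
of $\langle\phi^2\rangle$. This growth is logarithmic in two spatial
dimensions and absent in three, where we expect the usual exponents to
survive.

\end{document}
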